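\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\FFock}{\mathcal F}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\Hx}{\mathbb H_X}
\newcommand{\la}{\lambda}
\newcommand{\On}{\mathcal O^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Xn}{X^{[n]}}

\begin{document}
\title[Hilbert schemes, determinants, and the $2$-Toda hierarchy]
{Hilbert schemes, finite determinants, \\ and the $2$-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Li, Qin and Wang that
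equivariant intersection numbers on the Hilbert schemes of points of
$\C^2$ form a $\tau$-function of the $2$-Toda hierarchy. Beyond the
Heisenberg relations and localization, the geometry reduces to one
affine chart, and the whole hierarchy to the expansion of a finite
determinant along one row.
\end{abstract}

\maketitle

\section{Introduction}

Qin and Wang \cite{QW} asked how Hilbert schemes of points on
surfaces are related to integrable hierarchies. For $X=\C^2$, an
answer in equivariant cohomology was found by Li, Qin and Wang
\cite{LQW}. They matched the Chern character operators of the
tautological bundles with the operator $\varepsilon_0(z)$ of
stationary Gromov-Witten theory \cite{OP}. From this {\em
Gromov-Witten/Hilbert correspondence} they obtained their main
theorem (\cite{LQW}, Theorem~5.2): the generating function of the
intersection numbers of these Chern characters solves the $2$-Toda
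hierarchy of Ueno and Takasaki \cite{UT}. Our purpose is to give a
simpler proof of this theorem, including the correspondence.

The proof in \cite{LQW} rests on two results which are quoted there.
The first is Vasserot's theorem \cite{Vas} that the normalized
fixed-point classes are the Schur functions. Its proof, following
Nakajima \cite{Na2} (also cf. \cite{Na3}), classifies the components
of the locus of subschemes supported on a line, determines the
closure order among the corresponding cells, and identifies their
classes with the monomial symmetric functions by computing
intersection multiplicities. We replace these steps by two
observations. A creation operator can only enlarge a subscheme, and
near the fixed point of a one-row partition its correspondence is a
linear subspace of an affine chart. These two facts alone force the
fixed-point classes to be Schur functions up to sign.

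The second quoted result is that elements of the group of
$\widehat{gl}_\infty$ produce $\tau$-functions. It depends on the
realization of free fermions by vertex operators and on the
identification of wedge monomials with Schur functions (cf.
\cite{MJD, Tak}). The diagonal series of Schur functions which occur
here were treated in that framework in \cite{KMMM, OS, Ok}. Carrell
\cite{Car} gave a combinatorial treatment, which first translates the
hierarchy into quadratic relations among Schur coefficients. We need
neither fermions, nor vertex operators which shift the charge, nor
such a translation. Once the times are replaced by power sums of
finitely many variables, the $\tau$-function becomes a determinant
$D(u;v)=\det K(u_iv_j)$ divided by Vandermonde determinants. Up to a
common factor, both sides of the bilinear identity defining the
hierarchy are then equal to
\begin{equation}\label{eq:key}
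\sum_{i,j}(-1)^{i+j}K(u_iv'_j)\,
D(u\setminus u_i;\,v)\,D(u';\,v'\setminus v'_j).
\end{equation}

The tools in this last step are old. The substitution is Miwa's
\cite{Miw}. The determinant formula is known; see \cite{OS}, and
\cite{DL} for general $2$-Toda $\tau$-functions. Taking residues in
Miwa's variables is the usual way to pass from a bilinear identity to
difference equations, and determinants in these variables are a
familiar means of recognizing KP $\tau$-functions (cf. \cite{Zab}).
Here the residue computation is used to verify the full $2$-Toda
identity directly.

We take for granted the basic topology of the Hilbert schemes, the
localization theorem, the Heisenberg relations \eqref{eq:heis}, and
textbook facts on symmetric functions. From \cite{LQW} we take only
definitions. The closed formulas for the $1$-point and trace
functions, which \cite{LQW} also derives from the correspondence, are
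not needed and are not revisited.

Sect.~\ref{sec:setup} fixes the notation and identifies the
fixed-point classes. Sect.~\ref{sec:chern} diagonalizes the Chern
character operators, which gives the correspondence. The main theorem
is proved in Sect.~\ref{sec:tau} as Theorem~\ref{th:main}.

\section{The equivariant cohomology of Hilbert schemes}
\label{sec:setup}

\subsection{The fixed points and the ring $\Hn$}

Let $T=\C^*$ act on $X=\C^2$ so that the coordinate functions
$w_1,w_2$ have weights $1,-1$, and write $H_T^*(pt)=\C[\hbar]$. The
Hilbert scheme $\Xn$ is smooth of dimension $2n$, and its cohomology
vanishes in odd degrees and in degrees above $2n$. Its $T$-fixed
points are the monomial subschemes $\xi_\nu$, indexed by the
partitions $\nu$ of $n$ (see \cite{ES, Na1}). The coordinate ring of
$\xi_\nu$ has the basis $w_1^{j-1}w_2^{i-1}$, where $\square=(i,j)$
runs over the boxes of $\nu$. The weight of this monomial is the
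content $c_\square=j-i$.

It follows that $H_T^*(\Xn)$ is a free $\C[\hbar]$-module generated
in degrees at most $2n$. So the space $\Hn=H_T^{2n}(\Xn)$ does not
change when $\hbar$ is inverted. For $\alpha\in\Hn$ put
$\alpha|_{\xi_\nu}=\alpha(\nu)\hbar^n$. By the localization theorem,
this identifies $\Hn$ with the space of all functions on the
partitions of $n$. The product and the bilinear form used in
\cite{Vas, LQW} are
\[
\alpha\star\beta=\hbar^{-n}\,\alpha\cup\beta,\qquad
\langle\alpha,\beta\rangle=(-1)^n\sum_{|\nu|=n}
\frac{\alpha(\nu)\beta(\nu)\,\hbar^{2n}}{e_T(T_{\xi_\nu}\Xn)},
\]
where $e_T$ is the equivariant Euler class. Thus $\star$ is the
pointwise product, and the form is diagonal with nonzero complex
coefficients.

Let $[\nu]\in\Hn$ be a class with $\langle[\nu],[\nu]\rangle=1$ which
vanishes at every fixed point other than $\xi_\nu$. It is unique up
to a sign, which will play no role. These classes form an orthonormal
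basis of the orthogonal sum $\Hx=\bigoplus_{n\ge0}\Hn$. We write
$\vac$ for the unit of $\mathbb H_0$.

\subsection{The Heisenberg operators}

Let $Y\subset X$ be the line $w_1=0$. For $k>0$, let $Y_{n,k}\subset
X^{[n+k]}\times\Xn$ be the reduced variety of pairs
$\xi\supset\eta$ such that $I_\eta/I_\xi$ is supported at a single
point, lying on $Y$. It has dimension $2n+k$. Let $\pi_1,\pi_2$ be
its projections to the two factors; $\pi_1$ is proper. With
Poincar\'e duality understood, the formula
\begin{equation}\label{eq:creation}
\mathfrak p_{-k}(\alpha)=\pi_{1*}(\pi_2^*\alpha\cap[Y_{n,k}])
\end{equation}
defines a $\C[\hbar]$-linear map $H_T^*(\Xn)\to H_T^*(X^{[n+k]})$
which sends $\Hn$ to $\mathbb H_{n+k}$. Let $\mathfrak p_k$ be the
adjoint of $\mathfrak p_{-k}$ on $\Hx$. The relations of Nakajima and
Grojnowski \cite{Na1, Gro}, in their equivariant form (\cite{Vas};
see \cite{Na3}, Sect.~2(i), for these signs), are
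\begin{equation}\label{eq:heis}
[\mathfrak p_k,\mathfrak p_l]=k\,\delta_{k,-l}\,\mathrm I,
\qquad k,l\ne0.
\end{equation}

Let $\Lambda$ be the ring of symmetric functions over $\C$. We use
its bases $p_\mu,h_\mu,e_\mu,m_\mu$ as in \cite{Mac}, Chapter~I,
Sect.~2--5, and denote the Schur functions by $\chi_\mu$. The Hall
form is given by $\langle p_\la,p_\mu\rangle=\mathfrak
z_\mu\delta_{\la,\mu}$, where $\mathfrak z_\mu=\prod_r r^{n_r}n_r!$
for $\mu=(1^{n_1}2^{n_2}\cdots)$. For this form the $\chi_\mu$ are
orthonormal, the bases $h_\mu$ and $m_\mu$ are dual, and $\langle
p_\mu,h_n\rangle=1$ whenever $|\mu|=n$.

By \eqref{eq:heis}, the map $p_\mu\mapsto\mathfrak
p_{-\mu_1}\mathfrak p_{-\mu_2}\cdots\vac$ from $\Lambda$ to $\Hx$
preserves the forms. It is therefore injective, and it is bijective
since the dimensions agree in each degree. From now on we identify
$\Hx$ with $\Lambda$, so that $\mathfrak p_{-k}$ is multiplication by
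$p_k$.

\subsection{The fixed-point classes and Schur functions}

\begin{lemma}\label{lem:geom}
{\rm(a)} For $f\in\Lambda$, the product $f\cdot[\nu]$ in $\Lambda$ is
a linear combination of the $[\mu]$ whose Young diagram contains that
of $\nu$.

{\rm(b)} The one-row class $[(n)]$ is a multiple of $h_n$.
\end{lemma}

\begin{proof}
(a) It suffices to take $f=p_k$. Let $n=|\nu|$. The class
$\hbar^n[\nu]$ is a multiple of the class of the point $\xi_\nu$. By
\eqref{eq:creation}, its image under $\mathfrak p_{-k}$ vanishes on
the open set of subschemes which do not contain $\xi_\nu$. This set
includes every $\xi_\mu$ with $\mu\not\supset\nu$.

(b) Let $U_n\subset\Xn$ be the open set of ideals
$(F(w_1),\,w_2-G(w_1))$ with $F$ monic of degree $n$ and $\deg G<n$.
The coefficients of $F$ and $G$ identify it with $\C^{2n}$. The torus
acts linearly, and the origin is $\xi_{(n)}$.

A point $(F,w_2-G)$ of $U_{n+k}$ has coordinate ring $\C[w_1]/(F)$.
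So its subschemes are the $(f,w_2-G)$ with $f$ a monic divisor of
$F$, and such a pair lies in $Y_{n,k}$ exactly when $F=w_1^kf$. Over
$U_{n+k}$, the variety $Y_{n,k}$ is therefore the graph of a morphism
$\varphi:Z\to\Xn$ with $\varphi(0)=\xi_{(n)}$, where $Z$ is the
linear subspace on which the $k$ lowest coefficients of $F$ vanish.
The weights normal to $Z$ are $\sigma(n+1),\ldots,\sigma(n+k)$, for a
sign $\sigma=\pm1$ independent of $n$ and $k$. On $U_{n+k}$ the class
$\mathfrak p_{-k}\alpha$ is the push-forward of $\varphi^*\alpha$
from $Z$, so that
\[
(\mathfrak p_{-k}\alpha)|_{\xi_{(n+k)}}
=(\sigma\hbar)^k(n+1)\cdots(n+k)\;\alpha|_{\xi_{(n)}}.
\]
By induction, $p_\mu|_{\xi_{(n)}}=(\sigma\hbar)^n\,n!$ for every
partition $\mu$ of $n$. Hence $\langle p_\mu,[(n)]\rangle$ is
independent of $\mu$, as is $\langle p_\mu,h_n\rangle=1$.
\end{proof}

\begin{proposition}[Vasserot]\label{prop:schur}
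We have $[\nu]=\pm\chi_\nu$ for every partition $\nu$.
\end{proposition}

\begin{proof}
Fix $r\ge1$. By Lemma~\ref{lem:geom}, the $h_\mu$ with $\mu_1>r$ lie
in the span of the $[\nu]$ with $\nu_1>r$. Counting in each degree,
we see that the two families span the same space. Its orthogonal
complement is
\[
\Span\{[\nu]:\nu_1\le r\}=\Span\{m_\mu:\mu_1\le r\}.
\]
For a partition $\kappa$, the right side contains $e_{\kappa_1}\cdots
e_{\kappa_r}$, since no variable occurs in this product with exponent
above $r$. Multiply by the remaining factors of $e_\kappa$ and apply
Lemma~\ref{lem:geom}(a). We find that if $[\nu]$ occurs in
$e_\kappa$, then $\nu$ has at least $\kappa_1+\cdots+\kappa_r$ boxes
in its first $r$ columns. As $r$ is arbitrary, the transpose $\nu'$
satisfies $\nu'\ge\kappa$ in the dominance order. Counting again, we
get
\[
\Span\{[\nu]:\nu'\ge\kappa\}=\Span\{e_\rho:\rho\ge\kappa\},
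\]
and likewise with $>$ in place of $\ge$.

Thus $[\kappa']$ spans the orthogonal complement of
$\Span\{e_\rho:\rho>\kappa\}$ in $\Span\{e_\rho:\rho\ge\kappa\}$. The
Schur functions also form an orthonormal basis with the properties
(a) and (b), by Pieri's rule and $\chi_{(n)}=h_n$. So the same
argument shows that $\chi_{\kappa'}$ spans this line. Both vectors
have square length $1$.
\end{proof}

\begin{remark}
The final step, from triangularity and orthogonality to Schur
functions, is the one used in \cite{Na2, Vas}. The difference lies in
how the triangularity is obtained.
\end{remark}

\section{The Chern character operators}
\label{sec:chern}

\subsection{The Chern characters on $\mathcal M(m,n)$}

For $m\in\Z$, let $\mathcal O_m$ be the trivial line bundle on $X$
with $T$-weight $m$. The moduli space $\mathcal M(m,n)$ of its
subsheaves of colength $n$ is identified with $\Xn$ through
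$I\mapsto\mathcal O_m\otimes I$. The tautological bundle $\On_m$ has
fiber $H^0(\mathcal O_m\otimes\mathcal O_\xi)$ at $\xi$, so its
weights at $\xi_\nu$ are $m+c_\square$ for $\square\in\nu$.

Set $\varsigma(z)=e^{z/2}-e^{-z/2}$. The modified Chern characters of
\cite{LQW} are the elements
\begin{equation}\label{eq:chdef}
\widetilde{\ch}_k(\On_m)=\hbar^{n-k}\ch_k(\On_m)+c_k^{(m)},
\qquad
\frac{e^{mz}-1}{\varsigma(z)^2}=\frac mz+\sum_{k\ge0}c_k^{(m)}z^k,
\end{equation}
of $\Hn$. Here $\ch_k$ is the equivariant Chern character, and a
constant stands for that multiple of the unit of
$\star$.\footnote{The series defining $c_k^{(m)}$ is printed in
\cite{LQW} with $z^k/k!$. The operator form of the definition, which
is the one used in the proofs there, agrees with \eqref{eq:chdef}.
The factorial must be omitted, since \eqref{eq:lowest} at $t=s=0$
requires $c_k^{(m+1)}-2c_k^{(m)}+c_k^{(m-1)}=m^k/k!$.}

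Each space $\FFock^{(m)}=\bigoplus_nH_T^{2n}(\mathcal M(m,n))$ is a
copy of $\Hx=\FFock^{(0)}$, with the same form and the same operators
$\mathfrak p_k$. Let $\FFock=\bigoplus_m\FFock^{(m)}$, and let $S$ be
the operator which identifies each $\FFock^{(m)}$ with
$\FFock^{(m+1)}$.

\subsection{The Gromov-Witten/Hilbert correspondence}

Put
\[
A_m(\nu)=\{m+\nu_i-i+\tfrac12: i\ge1\}\subset\Z+\tfrac12 .
\]
Let $\mathfrak H(z)$ be the operator on $\FFock$ which multiplies
$S^m\chi_\nu$ by
\begin{equation}\label{eq:H}
\frac1{\varsigma(z)}\Bigg(\sum_{j>0,\ j\in A_m(\nu)}e^{jz}
-\sum_{j<0,\ j\notin A_m(\nu)}e^{jz}\Bigg),
\end{equation}
where $j\in\Z+\frac12$ and both sums are finite. Let $\mathfrak H_k$
be its coefficient of $z^k$. In the notation of the infinite wedge
space, $S^m\chi_\nu$ is the state with occupied levels $A_m(\nu)$. So
\eqref{eq:H} restates the definition $\mathfrak
H(z)=\varsigma(z)^{-1}\sum_je^{jz}E_{j,j}$ of \cite{LQW}, and the
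operator of \cite{OP} is $\varepsilon_0(z)=\varsigma(z)\mathfrak
H(z)+\varsigma(z)^{-1}\mathrm I$. The correspondence is the following
statement.

\begin{lemma}\label{lem:corres}
For $k\ge0$, the operator $\mathfrak H_k$ acts on $H_T^{2n}(\mathcal
M(m,n))$ as the $\star$-product with $\widetilde{\ch}_k(\On_m)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:schur}, both operators are diagonal in the
basis $S^m\chi_\nu$. In view of \eqref{eq:chdef}, it suffices to show
that \eqref{eq:H} equals
\[
\frac{e^{mz}-1}{\varsigma(z)^2}
+\sum_{\square\in\nu}e^{(m+c_\square)z}.
\]
For $\nu=\emptyset$ this is the summation of a finite geometric
series. Adding a box of content $c$ replaces the element
$m+c-\frac12$ of $A_m(\nu)$ by $m+c+\frac12$, and so increases
\eqref{eq:H} by $e^{(m+c)z}$.
\end{proof}

\section{Determinants and $\tau$-functions of the $2$-Toda hierarchy}
\label{sec:tau}

\subsection{The generating function}

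Let $x=(x_0,x_1,\ldots)$, $t=(t_1,t_2,\ldots)$ and
$s=(s_1,s_2,\ldots)$ be indeterminates, and write
$t_\la=t_{\la_1}t_{\la_2}\cdots$. The generating function
$\tau(x,t,s,m)$ of \cite{LQW} is
\begin{equation}\label{eq:taudef}
\tau_m(t,s)=\sum_{n\ge0}\ \sum_{|\la|=|\mu|=n}t_\la s_\mu
\Big\langle\frac{p_\la}{\mathfrak z_\la},\
\exp\Big(\sum_{k\ge0}x_k\,\widetilde{\ch}_k(\On_m)\Big)\star
\frac{p_\mu}{\mathfrak z_\mu}\Big\rangle,
\end{equation}
with the exponential taken for the product $\star$. We regard it as a
power series in $t$ and $s$ over $\C[[x]]$.

By Lemma~\ref{lem:corres} and \eqref{eq:H}, the exponential in
\eqref{eq:taudef} multiplies $\chi_\nu$ by
\[
W_m(\nu)=\prod_{j>0,\ j\in A_m(\nu)}a_j
\prod_{j<0,\ j\notin A_m(\nu)}a_j^{-1},
\]
where $a_j=\exp\big(\sum_{k\ge0}x_k\operatorname{Coeff}_{z^k}
(e^{jz}/\varsigma(z))\big)$. For $f\in\Lambda$, let $f(t)$ be the
result of substituting $t_k$ for $p_k$. Since $\sum_\la t_\la\langle
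p_\la/\mathfrak z_\la,f\rangle=f(t)$, expansion in the orthonormal
basis $\chi_\nu$ gives
\begin{equation}\label{eq:diag}
\tau_m(t,s)=\sum_\nu W_m(\nu)\,\chi_\nu(t)\,\chi_\nu(s).
\end{equation}
In particular $\tau_m(t,s)=\tau_m(s,t)$.

\subsection{The determinant formula}

For a finite list of variables $u$, put
\[
p(u)=\Big(\sum_iu_i,\ \sum_iu_i^2,\ \ldots\Big),\qquad
\Delta(u)=\prod_{i<j}(u_i-u_j).
\]
Fix $L\in\Z$. For lists $u,v$ of equal length, define
\[
K(y)=\sum_{l\ge0}a_{L+l+1/2}\,y^l,\qquad
D(u;v)=\det\big(K(u_iv_j)\big)_{i,j}=D(v;u).
\]

\begin{lemma}[cf. \cite{OS}]\label{lem:det}
If $u$ and $v$ have length $N$, then
\[
\Delta(u)\,\Delta(v)\,\tau_{L+N}(p(u),p(v))=W_L(\emptyset)\,D(u;v).
\]
\end{lemma}

\begin{proof}
If $\nu$ has more than $N$ parts, then $\chi_\nu(p(u))=0$. The other
partitions correspond to the sequences $l_1>\cdots>l_N\ge0$ through
$l_i=\nu_i+N-i$, and for them
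$\Delta(u)\chi_\nu(p(u))=\det(u_i^{l_j})$. The set $A_{L+N}(\nu)$ is
obtained from $A_L(\emptyset)$ by adjoining the $N$ elements
$L+l_i+\frac12$. So by \eqref{eq:diag} the left side is
\[
W_L(\emptyset)\sum_{l_1>\cdots>l_N\ge0}
\det(u_i^{l_j})\,\det(v_i^{l_j})\prod_{i=1}^Na_{L+l_i+1/2}.
\]
The sum is the Cauchy-Binet expansion of $D(u;v)$.
\end{proof}

\subsection{The bilinear identity}

Put $E(t,y)=\exp(\sum_{k>0}t_ky^{-k}/k)$, and let $\Res$ denote the
coefficient of $y^{-1}$. Note that $p(y)=(y,y^2,\ldots)$. The
$2$-Toda hierarchy for a sequence $(\tau_m)_{m\in\Z}$ is the bilinear
identity
\begin{equation}\label{eq:bilinear}
\begin{split}
&\Res\, y^{m'-m-1}E(t-t',y)\,
 \tau_m(t-p(y),s)\,\tau_{m'+1}(t'+p(y),s')\\
&\quad=\Res\, y^{m-m'-1}E(s'-s,y)\,
 \tau_{m+1}(t,s+p(y))\,\tau_{m'}(t',s'-p(y)),
\end{split}
\end{equation}
for all $m,m'\in\Z$ and independent $t,s,t',s'$; see \cite{UT} or
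\cite{Tak}, Sect.~2.4. The times of \cite{Tak} are $t_k/k$ and
$-s_k/k$, and we have inverted the spectral variable on the left side.

Finally, let $\Gamma_\pm(t)=\exp(\sum_{k>0}t_k\mathfrak p_{\pm
k}/k)$, and write $\langle\mathfrak f\rangle$ for the pairing of
$\vac$ with $\mathfrak f\vac$.

\begin{theorem}[Li-Qin-Wang]\label{th:main}
{\rm(1)} For every $m\in\Z$,
\[
\tau_m(t,s)=\Big\langle S^{-m}\,\Gamma_+(t)
\exp\Big(\sum_{k\ge0}x_k\mathfrak H_k\Big)\Gamma_-(s)\,S^m\Big\rangle.
\]

{\rm(2)} The sequence $(\tau_m)_{m\in\Z}$ solves the $2$-Toda
hierarchy \eqref{eq:bilinear}. In particular,
\begin{equation}\label{eq:lowest}
\frac{\partial^2}{\partial t_1\partial s_1}\ln\tau_m
=\frac{\tau_{m+1}\,\tau_{m-1}}{\tau_m^2}.
\end{equation}
\end{theorem}

\begin{proof}
We have $\Gamma_-(s)\vac=\sum_\mu s_\mu p_\mu/\mathfrak z_\mu$, and
$\Gamma_+(t)$ is adjoint to $\Gamma_-(t)$. So (1) is
\eqref{eq:taudef} rewritten by means of Lemma~\ref{lem:corres}.

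For (2), give $t_k,s_k,t'_k,s'_k$ degree $k$ and $y$ degree $1$. The
factors $E$ have degree $0$, and each homogeneous component of a
product of two $\tau$'s in \eqref{eq:bilinear} is a polynomial over
$\C[[x]]$. All computations below are made on one such component at a
time. In each degree, \eqref{eq:bilinear} is an identity between
polynomials in $t,s,t',s'$, and the first $d$ power sums of at least
$d$ variables are algebraically independent. It therefore suffices to
prove \eqref{eq:bilinear}, for every $L<\min(m,m')$, after the
substitution
\[
t=p(u),\qquad s=p(v),\qquad t'=p(u'),\qquad s'=p(v').
\]
Here $N=m-L$, $N'=m'-L$, and
\begin{align*}
u&=(u_0,\ldots,u_N), & v&=(v_1,\ldots,v_N),\\
u'&=(u'_1,\ldots,u'_{N'}), & v'&=(v'_0,\ldots,v'_{N'}).
\end{align*}

These lengths are chosen so that the power of $y$ cancels:
\[
y^{m'-m-1}E(t-t',y)=\frac{\prod_j(y-u'_j)}{\prod_i(y-u_i)},
\]
expanded in powers of $y^{-1}$. By partial fractions, the left side
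$B$ of \eqref{eq:bilinear} is the sum of the residues at the points
$y=u_i$. At $y=u_i$, the shifts by $p(y)$ delete $u_i$ from the list
$u$ and adjoin it to the list $u'$. Thus
\[
B=\sum_{i=0}^N\frac{\prod_j(u_i-u'_j)}{\prod_{k\ne i}(u_i-u_k)}\,
\tau_m\big(p(u\setminus u_i),p(v)\big)\,
\tau_{m'+1}\big(p(u_i,u'),p(v')\big).
\]
The fraction equals $(-1)^i\Delta(u\setminus
u_i)\Delta(u_i,u')/(\Delta(u)\Delta(u'))$. Lemma~\ref{lem:det}
applies to both $\tau$'s with the same $L$, and gives
\[
\frac{\Delta(u)\Delta(v)\Delta(u')\Delta(v')}{W_L(\emptyset)^2}\,B
=\sum_{i=0}^N(-1)^iD(u\setminus u_i;\,v)\,D(u_i,u';\,v').
\]
Expanding the last determinant along its first row turns the right
side into
\[
\sum_{i=0}^N\sum_{j=0}^{N'}(-1)^{i+j}K(u_iv'_j)\,
D(u\setminus u_i;\,v)\,D(u';\,v'\setminus v'_j),
\]
which is \eqref{eq:key}. This sum and the factor in front of $B$ are
unchanged by the interchange
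\[
m\leftrightarrow m',\qquad u\leftrightarrow v',\qquad
v\leftrightarrow u'.
\]
Since each $\tau_m$ is symmetric in its two arguments, the same
interchange carries $B$ to the right side of \eqref{eq:bilinear}.
This proves \eqref{eq:bilinear}.

To extract \eqref{eq:lowest}, take $m'=m-1$ and $t'=t$. The left side
of \eqref{eq:bilinear} becomes
\[
\tau_m(t,s)\,\partial_{t_1}\tau_m(t,s')
-\tau_m(t,s')\,\partial_{t_1}\tau_m(t,s).
\]
Now apply $\partial/\partial s'_1$ and set $s'=s$. On the right side,
only the derivative of $E(s'-s,y)$ contributes a negative power of
$y$. We obtain
\[
\tau_m\,\partial_{t_1}\partial_{s_1}\tau_m
-\partial_{t_1}\tau_m\,\partial_{s_1}\tau_m=\tau_{m+1}\tau_{m-1}.
\]
As a series in $x,t,s$, the function $\tau_m$ has constant term $1$,
so we may divide by $\tau_m^2$.
\end{proof}

\begin{thebibliography}{KMMM}

\bibitem[Car]{Car} S.~R. Carrell, {\em Diagonal solutions to the
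$2$-Toda hierarchy}, arXiv:1109.1451.

\bibitem[DL]{DL} X.-M. Ding and X. Li, {\em 2D Toda $\tau$ functions,
weighted Hurwitz numbers and the Cayley graph: determinant
representation and recursion formula}, arXiv:2205.10029.

\bibitem[ES]{ES} G. Ellingsrud and S.~A. Str{\o}mme, {\em On the
homology of the Hilbert scheme of points in the plane}, Invent. Math.
{\bf 87} (1987), 343--352.

\bibitem[Gro]{Gro} I. Grojnowski, {\em Instantons and affine algebras
I: the Hilbert scheme and vertex operators}, Math. Res. Lett. {\bf 3}
(1996), 275--291.

\bibitem[KMMM]{KMMM} S. Kharchev, A. Marshakov, A. Mironov and
A. Morozov, {\em Generalized Kazakov-Migdal-Kontsevich model: group
theory aspects}, Internat. J. Modern Phys. A {\bf 10} (1995),
2015--2051.

\bibitem[LQW]{LQW} W.-P. Li, Z. Qin and W. Wang, {\em Hilbert schemes,
integrable hierarchies, and Gromov-Witten theory},
arXiv:math/0302211.

\bibitem[Mac]{Mac} I.~G. Macdonald, {\em Symmetric functions and Hall
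polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

\bibitem[Miw]{Miw} T. Miwa, {\em On Hirota's difference equations},
Proc. Japan Acad. Ser. A {\bf 58} (1982), 9--12.

\bibitem[MJD]{MJD} T. Miwa, M. Jimbo and E. Date, {\em Solitons},
Cambridge Tracts in Math. {\bf 135}, Cambridge University Press, 2000.

\bibitem[Na1]{Na1} H. Nakajima, {\em Lectures on Hilbert schemes of
points on surfaces}, Univ. Lecture Ser. {\bf 18}, Amer. Math. Soc.,
1999.

\bibitem[Na2]{Na2} H. Nakajima, {\em Jack polynomials and Hilbert
schemes of points on surfaces}, arXiv:alg-geom/9610021.

\bibitem[Na3]{Na3} H. Nakajima, {\em More lectures on Hilbert schemes
of points on surfaces}, arXiv:1401.6782.

\bibitem[Ok]{Ok} A. Okounkov, {\em Toda equations for Hurwitz
numbers}, Math. Res. Lett. {\bf 7} (2000), 447--453.

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, {\em Gromov-Witten
theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf
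163} (2006), 517--560.

\bibitem[OS]{OS} A.~Yu. Orlov and D.~M. Scherbin, {\em Multivariate
hypergeometric functions as tau functions of Toda lattice and
Kadomtsev-Petviashvili equation}, arXiv:math-ph/0003011; {\em
Fermionic representation for basic hypergeometric functions related
to Schur polynomials}, arXiv:nlin/0001001.

\bibitem[QW]{QW} Z. Qin and W. Wang, {\em Hilbert schemes and
symmetric products: a dictionary}, Contemp. Math. {\bf 310} (2002),
233--257.

\bibitem[Tak]{Tak} K. Takasaki, {\em Toda hierarchies and their
applications}, arXiv:1801.09924.

\bibitem[UT]{UT} K. Ueno and K. Takasaki, {\em Toda lattice
hierarchy}, Adv. Stud. Pure Math. {\bf 4} (1984), 1--95.

\bibitem[Vas]{Vas} E. Vasserot, {\em Sur l'anneau de cohomologie du
sch\'ema de Hilbert de $\C^2$}, C. R. Acad. Sci. Paris S\'er. I Math.
{\bf 332} (2001), 7--12.

\bibitem[Zab]{Zab} A. Zabrodin, {\em A survey of Hirota's difference
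equations}, arXiv:solv-int/9704001.

\end{thebibliography}

\end{document}
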